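\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Perp}{\mathrel{\bot\mkern-10mu\bot}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\If}{\mathsf{if}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\ns}[1]{{}^*\!#1}

\begin{document}

\title[A Classification of Classical Realizability Toposes]
{A Classification of the Classical Realizability Toposes arising from
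Order-Extensional Models of Untyped Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By \cite{Str17}, solutions of the domain equation $D\cong\Sigma^{D^\omega}$
induce classical realizability toposes which need not be forcing models. We
determine these toposes whenever $D$ is order-extensional, as it is in Scott
domains and in sequential algorithms, and the proof-like terms are closed under
infinitary $\lambda$-definability. Each of them is a product of members of one
countable list of toposes, built from countably determined subsets of
ultrapowers without reference to programs. The first order theory of Krivine's
characteristic boolean algebra is a complete invariant. In Scott's model all
theories occur, and they correspond exactly to the degrees of parallelism.

We also show that no classical realizability topos with nontrivial
characteristic algebra validates choice, even up to small violations. Finally,
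the stable topos of \cite{Str17} is 2-valued, has only standard natural numbers
and lies outside the classification.
\end{abstract}

\maketitle

\section*{Introduction}

J.-L.~Krivine's \emph{classical realizability} \cite{Kri11} builds models of
higher order logic and of set theory out of programs, and it contains forcing
as a degenerate case. The distance from forcing is measured by the
\emph{characteristic boolean algebra} $\gimel2$, which in the associated topos
\cite{Str13} is the constant object $\Delta(2)$. When this algebra is
nontrivial the models have proved hard to describe. Krivine found an elementary
extension of the ground model inside each of them \cite{Kri14}. A.~Karagila
reproduced some of the resulting independence theorems by symmetric extensions
\cite{Kar19}. G.~Geoffroy showed that $\gimel2$ reflects the nondeterminism of
the programming language \cite{Geo18} and that its first order theory can be
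prescribed at will \cite{Geo22}. These results concern parts of a model. We
know of no description of a whole realizability topos of this kind in terms of
ordinary model theory.

The simplest candidates for such a description come from domain theory.
T.~Streicher \cite{Str17} studied the toposes induced by bifree solutions of
$D\cong\Sigma^{D^\omega}$ with a canonical set $P$ of proof-like terms. For
Scott domains he obtained $\Set$. For coherence spaces he obtained a
non-Grothendieck topos $\Kcal$ with countable choice, and he noted that
observably sequential algorithms behave likewise. He asked whether $\Kcal$ is
2-valued and whether its natural numbers and functions between them are
standard, and he conjectured that it refutes the axiom of choice.

Our main result, Theorem~\ref{main}, identifies the topos induced by $(D,P)$ for
every order-extensional $D$ and every $P$ closed under infinitary
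definability. It is a product of toposes $\Ccal_\tau$, where $\tau$ consists of
a complete theory of boolean algebras and one further bit. The predicates of
$\Ccal_\tau$ are the countably determined subsets of an explicit ultrapower.
Which factors occur depends only on the first order theory of $\Delta(2)$. So
this theory determines the entire higher order model, and all such $D$ without
parallel-or yield one and the same topos. For Scott's $D$ we will see that
every theory occurs and that theories classify the degrees of parallelism of
arbitrary elements (Theorem~\ref{scott}).

We then turn to the questions of \cite{Str17}. We will show that a classical
realizability topos validates choice, or just the weak form of it which holds
in all boolean Grothendieck toposes, only if $\Delta(2)$ is trivial
(Theorem~\ref{choice}). In particular choice fails in $\Kcal$. We will also
show that $\Kcal$ is 2-valued and has standard natural numbers. The stable
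model is not order-extensional, and we prove that the classification does not
extend to it.

Several tools are borrowed. Countably determined sets are due to C.~W.~Henson
\cite{Hen79}, see also \cite{KKML89}. Bar recursion is used as in
\cite{BBC98,BO05,Str17,Kri15}. Our ultrafilter on $\Delta(2)$ is a variant of
the one in \cite{Kri14}. The idea of measuring parallelism in domains by
formulas about boolean algebras is Geoffroy's \cite{Geo19,Geo22}.

\section{Realizability structures induced by order-extensional domains}
\label{setting}

We work in $\mathsf{ZFC}$. As in \cite[\S1]{Str17} we fix a well pointed
cartesian closed category with countable products, an object $\Sigma$ whose
global elements are $\bot\neq\top$, and an object $D\cong\Sigma^{D^\omega}$.
Elements of $D$ are \emph{terms}, elements of $\Pi=D^\omega$ are \emph{stacks},
and $t\Perp\pi$ means $t(\pi)=\top$. Application is $ts=\lambda\pi.t(s.\pi)$.
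The constant terms are $\bot_D$ and $\top_D$, and $\bot^\omega$ is the stack
with all entries $\bot_D$.

A term is \emph{definable from} $P\subseteq D$ if it is denoted by a closed
expression of the simply typed $\lambda$-calculus with countable products over
the base types $\Sigma$ and $D$, with constants for $\bot$, for the isomorphism
and its inverse, and for the elements of $P$.\footnote{Expressions are well
founded but may contain infinite tuples. There is no constant for $\top$.} We
call $P$ \emph{countably complete} if it contains every term definable from it.
Such a $P$ is closed under application and contains $\mathsf{cc}$ and all
untyped $\lambda$-terms, including a fixed point combinator. The set used in
\cite{Str17} is characterized by $t\in P$ iff $t(\pi)=\bot$ for all
$\pi\in P^\omega$. It is a logical predicate and hence countably complete.

Numerals and codes of sequences $\sigma\in D^\omega$ are definable by
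\[ \bar n=\lambda\pi.\pi_n(\bot^\omega),\qquad
   \seq\sigma=\lambda(k.\pi).\,k\bigl((\lambda\rho.\sigma_n(\pi))_{n\in\omega}\bigr),
\]
and they satisfy $\seq\sigma\bar n=\sigma_n$. We write $t\le t'$ if $t\Perp\pi$
always implies $t'\Perp\pi$, and we order stacks componentwise. We further put
\[ h_0t=\bot_D,\qquad
   \pi|n=(h_n\pi_0,\dots,h_n\pi_{n-1},\bot_D,\bot_D,\dots),\qquad
   h_{n+1}t=\lambda\pi.t(\pi|n). \]

\begin{defi}
$D$ is \emph{order-extensional} if
\begin{enumerate}
\item[(E1)] $t\Perp\pi$ and $\pi\le\pi'$ imply $t\Perp\pi'$, and
\item[(E2)] $t\Perp\pi$ implies $t\Perp\pi|n$ for some $n$.
\end{enumerate}
\end{defi}

From (E1) one gets by induction that $h_n$ is idempotent with finite image and
that $h_nt\le h_{n+1}t\le t$. We call $t$ \emph{finite} if $t=h_nt$ for some
$n$, and $\pi$ \emph{finite} if $\pi=\pi|n$ for some $n$.

Bifree solutions in categories of domains with pointwise ordered function
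spaces are order-extensional. Indeed, $\bigsqcup_nh_n$ is a fixed point of
$h\mapsto\Sigma^{h^\omega}$ below the identity, so it is the identity by
minimal invariance \cite{Pit96}. This covers Scott domains. It also covers
observably sequential algorithms with one error, through their presentation as
bistable maps \cite{Lai07,Loe07}. In coherence spaces (E1) fails.

For countably complete $P$ let $\PP$ be the boolean tripos induced by $(D,P)$
\cite{Str13}. A predicate on a set $I$ is a family $(\phi_x)_{x\in I}$ of sets
of stacks, and the \emph{realizers} of $\phi_x$ are the elements of
$\phi_x^{\Perp}$. Falsity is $\Pi$, truth is $\emptyset$, universal
quantification is union, and
$\phi_x\to\psi_x=\{t.\pi\mid t\in\phi_x^{\Perp},\pi\in\psi_x\}$. A predicate is
\emph{valid} if one element of $P$ realizes all its instances. We identify
equivalent predicates. We write $\Kcal(D,P)$ for the ensuing topos and
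$\Delta:\Set\to\Kcal(D,P)$ for the constant objects functor. Subobjects of
$\Delta(I)$ are predicates on $I$, and every object is a subquotient of some
$\Delta(I)$ \cite{HJP80}. Since $\sigma\in P^\omega$ implies $\seq\sigma\in P$,
the fibres of $\PP$ have countable infima, given by
\[ \textstyle\bigl(\bigwedge_n\phi_n\bigr)_x=
   \{\bar n.\pi\mid n\in\omega,\ \pi\in(\phi_n)_x\}. \]

Thus $\PP$ is a \emph{$\sigma$-doctrine}. By this we mean a functor from
$\Set^{\mathrm{op}}$ to countably complete boolean algebras whose reindexing
maps have left adjoints satisfying the Beck--Chevalley condition. A
$\sigma$-doctrine interprets classical many-sorted logic with countable
conjunctions, and we reason informally in this logic. All sets are sorts, all
maps are function symbols, and each $A\subseteq I$ gives an \emph{atomic}
formula $x\in A$, the image of truth along the inclusion. Atomic formulas
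commute with finite intersections and preimages, and also with images because
surjections split. So an implication between formulas built from atomic ones by
$\wedge$ and $\exists$ is valid as soon as it is true in $\Set$. We then say
that it holds \emph{pointwise}.

Atomic formulas need not commute with complements, and $x\ne y$ always means
$\neg(x=y)$. The sort $2$ is a boolean algebra with $0\ne1$, as are all boolean
algebras below. We write $\sem{x\in A}$ for the term $\chi_A(x)$ of sort $2$,
so that $x\in A$ is equivalent to $\sem{x\in A}=1$. The map
$\If:2\times I\times I\to I$ is given by $\If(1,x,y)=x$ and $\If(0,x,y)=y$. We
write $\Theta(D,P)$ for the set of first order sentences about boolean algebras
which are valid for the sort $2$ in $\PP$.

A predicate on $I$ is \emph{elementary} if it has the form $\theta(f(x))$ with
$f:I\to2^m$ and $\theta$ a first order formula about boolean algebras. The
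following is a form of the Feferman--Vaught argument.

\begin{lem}\label{elem}
Every first order formula built from atomic ones is equivalent to an elementary
predicate, the same one in all $\sigma$-doctrines.
\end{lem}
\begin{proof}
Only quantifiers need attention. For $f:I\times J\to2^m$ let
$f[x]=\{f(x,y)\mid y\in J\}$, regarded as an element of $2^{2^m}$. Then
$\exists y.\,\theta(f(x,y))$ is equivalent to
$\exists c{:}2^m.\,\theta(c)\wedge c\in f[x]$. Here $c\in f[x]$ is a boolean
equation between the components of $c$ and of $f[x]$.
\end{proof}

\section{Some toposes of countably determined sets}\label{cd}

An \emph{invariant} $\tau$ consists of a complete theory $\Theta_\tau$ of
boolean algebras and a formula $\varepsilon_\tau(e)$, which is either ``$e$ is
an atom'' or ``$e$ is nonzero and atomless'', such that
$\exists e.\,\varepsilon_\tau(e)$ belongs to $\Theta_\tau$. Every complete
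theory occurs in one or two invariants. By Tarski's classification
\cite[\S5.5]{CK90} there are only countably many complete theories. An
\emph{algebra of type $\tau$} is a model $B$ of $\Theta_\tau$ with an
ultrafilter $\Ucal$ containing an element which satisfies $\varepsilon_\tau$.

\begin{lem}\label{qe}
In algebras of type $\tau$ every first order formula in the variables
$b_1,\dots,b_m$, possibly involving $\Ucal$, is equivalent to a boolean
combination of formulas without $\Ucal$ and of the formulas $\Ucal(b_i)$.
\end{lem}
\begin{proof}
Consider tuples $b$ and $b'$ in $\omega$-saturated algebras $(B,\Ucal)$ and
$(B',\Ucal')$ of type $\tau$ which agree on these special formulas. By
compactness it suffices to show that such pairs form a back-and-forth system.

Given $c\in B$, choose $c'$ such that $(b,c)$ and $(b',c')$ have the same type
without $\Ucal$. Each tuple partitions $1$ into cells. Let $a$ be the cell of
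$(b,c)$ in $\Ucal$, let $a'$ be the corresponding cell of $(b',c')$, and let
$a''$ be the cell of $(b',c')$ in $\Ucal'$. If $a'=a''$ we are done. Otherwise
$a'$ and $a''$ are the two halves of one cell of $b'$. Some element below $a$
satisfies $\varepsilon_\tau$, hence so does some $e'\le a'$. Likewise some
$e''\le a''$ in $\Ucal'$ satisfies $\varepsilon_\tau$. Change $c'$ by exchanging
$e'$ and $e''$ between the two halves. Now the correct cell lies in $\Ucal'$.
The type without $\Ucal$ is unchanged, because the algebras below $e'$ and
$e''$ are elementarily equivalent and finite products preserve elementary
equivalence \cite[\S6.3]{CK90}.
\end{proof}

Given a predicate $\Ucal$ on $2$ in a $\sigma$-doctrine, we write
$x\in_\Ucal A$ for $\Ucal(\sem{x\in A})$ and $x\approx y$ for
$\Ucal(\sem{x=y})$.

\begin{defi}
A $\sigma$-doctrine with a predicate $\Ucal$ on $2$ is \emph{of type $\tau$} if
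it does not validate falsity but validates
\begin{enumerate}
\item[(H1)] the axioms saying that $(2,\Ucal)$ is an algebra of type $\tau$,
\item[(H2)] $\forall N{:}\omega.\bigvee_nN\approx n$,
\item[(H3)] $\bigl(\bigwedge_n\exists y{:}J.\,\phi_n(x,y)\bigr)\to
  \exists y{:}J^\omega.\bigwedge_n\phi_n(x,y_n)$ for arbitrary $\phi_n$,
\item[(H4)] $\bigl(\bigwedge_n\exists y.\,y\approx z\wedge
  \bigwedge_{k<n}\phi_k(x,y)\bigr)\to
  \exists y.\,y\approx z\wedge\bigwedge_k\phi_k(x,y)$ for elementary $\phi_k$.
\end{enumerate}
\end{defi}

Here is a concrete example. Fix an algebra $B$ of type $\tau$ and a
nonprincipal ultrafilter $\Wcal$ on $\omega$. Let $I[B]$ be the set of locally
constant maps from the Stone space of $B$ to $I$, and let $u$ be the point of
this space given by the distinguished ultrafilter. We put
\[ \ns I=\{(x_m)\in I[B]^\omega\mid x_m(u)\text{ does not depend on }m\}/\Wcal \]
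and write $\st(x)\in I$ for the common value at $u$. The functor
$I\mapsto\ns I$ preserves finite limits, so $I\mapsto\Pow(\ns I)$ is a
$\sigma$-doctrine. We equip it with $\Ucal=\st^{-1}(1)$.

\begin{lem}\label{concrete}
This $\sigma$-doctrine is of type $\tau$.
\end{lem}
\begin{proof}
Since $\ns2=B^\omega/\Wcal$, {\L}o\'s's theorem gives (H1). Since $x\approx y$
means $\st(x)=\st(y)$, we have (H2). For (H3) and (H4) choose a witness $y^n$
for the $n$-th premise and a representative $(y^n_m)_m$ of it.

For (H3) let $y_m\in J^\omega[B]$ have $n$-th component $y^n_m$ if $n\le m$ and
the constant $\st(y^n)$ if $n>m$. Then $(y_m)_m$ is as required.

For (H4) write $\phi_k=\theta_k(f_k(x,y))$. The set $A_n$ of those $m\ge n$
with $B\models\theta_k(f_k(x_m,y^n_m))$ for all $k<n$ belongs to $\Wcal$. Put
$y_m=y^n_m$ for the largest $n$ with $m\in A_n$. Then $\st(y)=\st(z)$, and
$B\models\theta_k(f_k(x_m,y_m))$ for all $m\in A_{k+1}$.
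\end{proof}

A \emph{code} on $I$ is a sequence $\gamma=(\gamma_k)$ of elementary predicates
on $I$ together with an arbitrary set $R\subseteq I\times2^\omega$. It denotes
the set of all $x\in\ns I$ such that $(\st(x),p)\in R$, where $p$ is the
sequence of truth values of the $\gamma_k(x)$. Such sets are called
\emph{countably determined}.

Codes make sense in any $\sigma$-doctrine in which $\Ucal$ is an ultrafilter
satisfying (H2) and (H3). There the formulas $x\in_\Ucal A$ commute with finite
boolean operations on $A$. They commute with projections, by using a Skolem
function. They commute with countable unions, by applying (H2) to the least $n$
with $x\in A_n$. We put
\[ \tp_\gamma(x,p)\equiv\bigwedge_k\bigl(\Ucal(p_k)\leftrightarrow\gamma_k(x)\bigr),
   \qquad
   [\gamma,R](x)\equiv\exists p{:}2^\omega.\,\tp_\gamma(x,p)\wedge(x,p)\in_\Ucal R. \]
Some $p$ with $\tp_\gamma(x,p)$ exists by (H3), and it is unique up to
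$\approx$ by commutation with countable intersections. Predicates $[\gamma,R]$
are again called countably determined. Their logic depends on $\tau$ alone, as
we show next.

\begin{prop}\label{transfer}
In a $\sigma$-doctrine of type $\tau$ the countably determined predicates
include the elementary ones and are closed under substitution, countable
boolean operations and quantification. Up to isomorphism the resulting
$\sigma$-doctrine $\QQ_\tau$ depends only on $\tau$, and it is a tripos.
\end{prop}
\begin{proof}
We compute each operation on codes in a way that is correct in all
$\sigma$-doctrines of type $\tau$. Elementary predicates, the predicates
$x\in_\Ucal A$ and substitution are immediate. For negation we complement $R$.
For a countable conjunction we interleave the sequences $\gamma$ and intersect
the preimages of the sets $R$.

Now let $(\gamma,R)$ be a code on $I\times J$. Then
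$\exists y.\,[\gamma,R](x,y)$ is equivalent to
\begin{equation}\label{proj}
\exists z,p.\ (x,z,p)\in_\Ucal R\ \wedge\
   \exists y.\,y\approx z\wedge\tp_\gamma(x,y,p).
\end{equation}
By (H3) we can replace $p$ by some $p'\approx p$ with $p'_k=0\vee p'_k=1$ for
all $k$. The conjuncts of $\tp_\gamma$ then become the elementary predicates
$p'_k=1\leftrightarrow\gamma_k(x,y)$. So by (H4) the second conjunct of
(\ref{proj}) is equivalent to
\[ \bigwedge_n\bigvee_{w\in2^n}\Bigl((p_0,\dots,p_{n-1})\approx w\ \wedge\
   \exists y.\,y\approx z\wedge\gamma^w(x,y)\Bigr), \]
where $\gamma^w$ says that $\gamma_0,\dots,\gamma_{n-1}$ have the truth values
$w$. Write $\gamma^w$ as $\theta(f(x,y))$ with $f:I\times J\to2^m$. We claim
that $\exists y.\,y\approx z\wedge\theta(f(x,y))$ is equivalent to
\[ \bigvee_{v\in2^m}\Bigl(f(x,z)\approx v\ \wedge\
   \exists c{:}2^m.\,c\approx v\wedge\theta(c)\wedge c\in f[x]\Bigr). \]
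In one direction take $c=f(x,y)$. In the other take $y=g(x,z,c)$ for a map $g$
such that $f(x,g(x,z,c))=c$ whenever $c\in f[x]$ and $g(x,z,f(x,z))=z$.

By Lemma~\ref{qe} the subformula beginning with $\exists c$ is a boolean
combination of elementary predicates of $x$ and predicates $x\in_\Ucal A$.
Hence the matrix of (\ref{proj}) has a code $(\gamma',R')$ in which $\gamma'$
depends on $x$ only. The quantifier $\exists z,p$ is then computed by
projecting $R'$.

In a code on the set $1$ the $\gamma_k$ are sentences decided by
$\Theta_\tau$. Such a code therefore denotes truth in all $\sigma$-doctrines of
type $\tau$ or falsity in all of them. Applying this to
$\forall x.\,[\gamma,R](x)\to[\gamma',R'](x)$ shows that entailment between
codes depends only on $\tau$, which gives the isomorphism.

Finally, we may collect the maps occurring in $\gamma$ into one
$f:I\to2^\omega$ and enlarge $\gamma$ to a fixed list of all formulas applied
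to $f(x)$. So every $[\gamma,R]$ arises from one fixed predicate on
$2^\omega\times\Pow(2^\omega)$ by substituting
$x\mapsto(f(x),\{p\mid(x,p)\in R\})$. This predicate is generic.
\end{proof}

We write $\Ccal_\tau$ for the topos induced by $\QQ_\tau$. By
Lemma~\ref{concrete} its objects are quotients of countably determined sets by
countably determined equivalence relations, and its morphisms are the maps with
countably determined graph. It is boolean and 2-valued. The invariant of the
two-element algebra gives $\Set$. For the invariant of the atomless algebras we
write $\QQ_\infty$ and $\Ccal_\infty$.

\section{Exploring the tripos induced by $(D,P)$}\label{explore}

In this section $D$ is order-extensional and $P$ is countably complete.
Formulas are interpreted in $\PP$. Let $T$ be the predicate on $D$ with
$T_t=\{\pi\mid t\Perp\pi\}$, so that the realizers of $T(t)$ are the terms
above $t$. For stacks let $T(\pi)$ stand for $\bigwedge_nT(\pi_n)$. We call
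terms and stacks satisfying $T$ \emph{true}.

\begin{lem}\label{truth}
For every predicate $\phi$ the following are valid.
\begin{enumerate}
\item[(T1)] $\phi(x)\leftrightarrow\neg\exists\pi.\,\pi\in\phi_x\wedge T(\pi)$
\item[(T2)] $\phi(x)\leftrightarrow\exists t.\,t\in\phi_x^{\Perp}\wedge T(t)$
\item[(T3)] $T(t)\leftrightarrow\neg\exists\pi.\,t\Perp\pi\wedge T(\pi)$
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be the predicate on $\Pi$ with $F_\pi=\{\pi\}$. If $G$ realizes
$T(\pi)$ then $(G\bar n)_n\ge\pi$. So by (E1) the term
$\lambda uG.\lambda\rho.u((G\bar n)_n)$ realizes $F(\pi)\to\neg T(\pi)$. The
converse is realized by $\lambda v.\lambda\rho.(v\seq\rho)(\rho)$. As $\phi(x)$
is $\forall\pi\in\phi_x.\,F(\pi)$, we get (T1) and its special case (T3). In
(T2) the direction from left to right is realized by $\lambda tk.kt$. For the
other direction, the identity realizes $T(t)\to\phi(x)$ whenever
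$t\in\phi_x^{\Perp}$.
\end{proof}

By (T3) the true terms are downward closed, and $t$ is true as soon as
$\sem{t=\bot_D}\ne0$. For $e$ of sort $2$ we put $t^{e,n}=\If(e,h_nt,t)$ and
$\pi^{e,n}=\If(e,\pi|n,\pi)$. The entries of $\pi^{e,n}$ from place $n$ onwards
are $\bot_D$ on $e$, and hence
\begin{equation}\label{trunc}
e\ne0\ \to\ \Bigl(T(\pi^{e,n})\leftrightarrow\bigwedge_{k<n}T(\pi_k^{e,n})\Bigr).
\end{equation}
This turns the circular equation (T3) into a recursion, from which we obtain

\begin{lem}\label{typedef}
$T$ is a countable conjunction of elementary predicates which do not depend on
$P$.
\end{lem}
\begin{proof}
Let $T_0(e,t)$ be truth and put
\[ T_{n+1}(e,t)\equiv\neg\exists\pi.\ t\Perp\pi^{e,n}\wedge
   \bigwedge_{k<n}T_n(e,\pi_k). \]
We show by induction that $T(t^{e,n})\leftrightarrow T_n(e,t)$ for $e\ne0$. For
$n=0$ both sides hold. The formulas $t^{e,n+1}\Perp\pi$, $t\Perp\pi^{e,n}$ and
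$t^{e,n+1}\Perp\pi^{e,n}$ are pointwise equivalent, and $\pi^{e,n}\le\pi$. So by
(T3) the term $t^{e,n+1}$ fails to be true iff $t\Perp\pi^{e,n}$ and
$T(\pi^{e,n})$ for some $\pi$. Now (\ref{trunc}) completes the induction.

We claim that $T(t)\leftrightarrow\bigwedge_n\forall e.\,e\ne0\to T_n(e,t)$,
which suffices by Lemma~\ref{elem}. From left to right we use $t^{e,n}\le t$.
Conversely, suppose $t\Perp\pi$ with $\pi$ true. By (E2), applied pointwise,
$t\Perp\pi|N$ for some $N$ of sort $\omega$. By Lemma~\ref{rec}(1) below,
$e=\sem{N\le n}$ is nonzero for some $n\in\omega$. Then $t^{e,n+1}\Perp\pi$, so
$T_{n+1}(e,t)$ fails.
\end{proof}

The next lemma is proved by exhibiting realizers. Its second part is the usual
argument by modified bar recursion \cite{BO05,Str17,Kri15}.

\begin{lem}\label{rec}
The tripos $\PP$ validates
\textup{(1)} $\forall N{:}\omega.\bigvee_n\sem{N\le n}\ne0$ and
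\textup{(2)} the principle \textup{(H3)}.
\end{lem}
\begin{proof}
\emph{ad} (1): Let $N\in\omega$ and let $G$ realize $\bigwedge_n(N>n)$. Then
$G\bar n$ sends $\top_D$ to $\top_D$ for every $n$, and $G\bar N$ sends
everything to $\top_D$. Define $\Psi$ from $G$ by the recursion
$\Psi\bar n=G\bar n\,(\Psi\,\overline{n+1})$. Then $\Psi\bar N=\top_D$, and by
downward induction $\Psi\bar0=\top_D$. So $\lambda G.\Psi\bar0$ realizes
$\forall N.\neg\bigwedge_n(N>n)$.

\emph{ad} (2): We may assume $J\ne\emptyset$. Let $G$ realize
$\bigwedge_n\neg\forall y.\neg\phi_n(x,y)$ and let $Y$ realize
$\forall y{:}J^\omega.\neg\bigwedge_n\phi_n(x,y_n)$. Define $\Psi$ from $G$ and
$Y$ by
\[ \Psi\bar ns_0\dots s_{n-1}=Y\seq{s_0,\dots,s_{n-1},z,z,\dots}
   \quad\text{where}\quad
   z=G\bar n\,(\Psi\,\overline{n+1}\,s_0\dots s_{n-1}). \]
We have to show $\Psi\bar0=\top_D$. Suppose that $s_k$ realizes $\phi_k(x,y_k)$
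for $k<n$ and that $\Psi\bar ns_0\dots s_{n-1}\ne\top_D$. Then $z\ne\top_D$,
because $\top_D$ realizes everything. By the assumption on $G$ there are $y_n$
and a realizer $s_n$ of $\phi_n(x,y_n)$ with
$\Psi\,\overline{n+1}\,s_0\dots s_n\ne\top_D$. So if $\Psi\bar0\ne\top_D$ we
obtain an infinite sequence $s$ of this kind, and $Y\seq s=\top_D$. By (E2) and
(E1) for the term $\lambda\sigma.(Y\seq\sigma)(\bot^\omega)$ there is an $n$
such that $Y\seq\sigma=\top_D$ for all $\sigma$ beginning with
$s_0,\dots,s_{n-1}$. This is a contradiction.
\end{proof}

Next we note that elementary predicates have finitely generated sets of
realizers. If $C$ is a finite set of finite stacks, then $C^{\Perp}$ is closed
under $h_n$ for large $n$. Hence $C^{\Perp}$ is the upward closure of its set of
minimal elements, which is a nonempty finite set of finite terms. We write
formulas $\theta(b)$ about boolean algebras using $\ne$, $\to$ and $\forall$.
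For $b\in2^m$ we define
\begin{equation}\label{finitary}
\begin{aligned}
C_{s\ne s'}(b)&=\{\bot^\omega\}\text{ if }s(b)=s'(b),\text{ and }\emptyset\text{ otherwise},\\
C_{\theta\to\theta'}(b)&=\{t.\pi\mid t\in G_\theta(b),\ \pi\in C_{\theta'}(b)\},\\
C_{\forall c.\theta}(b)&=C_\theta(b,0)\cup C_\theta(b,1),
\end{aligned}
\end{equation}
where $G_\theta(b)$ is the set of minimal elements of $C_\theta(b)^{\Perp}$. By
induction and (E1) each $C_\theta(b)$ is a finite set of finite stacks whose
orthogonal is the set of realizers of $\theta(b)$. So (T2) gives
\begin{equation}\label{gen}
\theta(b)\leftrightarrow\exists t.\,t\in G_\theta(b)\wedge T(t).
\end{equation}

The following compactness property links the continuity of realizers to
saturation.

\begin{lem}\label{compact}
Let $\phi_k$ for $k\in\omega$ be elementary predicates on $I\times J$. Then
$\PP$ validates that $\neg\exists y.\bigwedge_k\phi_k(x,y)$ implies, for every
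$z$ of sort $J$,
\[ \exists N{:}\omega.\ \bigwedge_n\forall y.\
   \Bigl(\bigwedge_{k<n}\phi_k(x,y)\Bigr)\to\sem{y=z}\wedge\sem{N\le n}=0. \]
If $I=1$, the premise is valid and $z$ is a constant, then $N$ can be taken to
be a constant.
\end{lem}
\begin{proof}
Let $G_k(x,y)$ be the finite set which (\ref{gen}) provides for $\phi_k$. Put
$K(x,y)=\prod_kG_k(x,y)\subseteq\Pi$ and $C_x=\bigcup_yK(x,y)$. The space
$K(x,z)$ is compact. So by (E2), for every $t\in C_x^{\Perp}$ there is a number
$\nu(x,z,t)$ such that $t\Perp\pi|n$ for all $\pi\in K(x,z)$ and
$n\ge\nu(x,z,t)$. Extend $\nu$ arbitrarily to the other terms $t$.

We now argue in $\PP$. By the premise and (\ref{gen}) there is no true
$\pi\in C_x$. By (T1) and (T2) there is a true $t\in C_x^{\Perp}$. Put
$N=\nu(x,z,t)$. Suppose that $\phi_k(x,y)$ holds for $k<n$ and that
$e=\sem{y=z}\wedge\sem{N\le n}$ is nonzero. Choose true $\pi_k\in G_k(x,y)$ for
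$k<n$ and extend them pointwise to some $\pi\in K(x,y)$. By (\ref{trunc}) the
stack $\pi^{e,n}$ is true. But $t\Perp\pi^{e,n}$ holds pointwise: where $e=1$ by
the choice of $\nu$, and where $e=0$ because $\pi\in C_x$. This contradicts
(T3).

Under the additional hypotheses the proposition $C$ is valid. We can then take
for $t$ an element of $P\cap C^{\Perp}$, for which $T(t)$ is valid.
\end{proof}

We define a predicate $\Ucal$ on $2$ by
\[ \Ucal(e)\equiv\exists M{:}\omega.\bigwedge_k\neg e\le\sem{M>k}, \]
which says that some number is infinite outside $e$. Let $\psi_k(x,e)$ be
elementary predicates on $I\times2$. We apply Lemma~\ref{compact} to the
predicates $\psi_k(x,e)\wedge\neg e\le\sem{M>k}$ with $y=(e,M)$ and $z=(1,0)$.
For $M=\If(e,0,n)$ we have $\neg e\le\sem{M>k}$ for $k<n$ and $\sem{y=z}=e$.
Hence $\PP$ validates the following.
\begin{enumerate}
\item[$(*)$] If no $e$ in $\Ucal$ satisfies all $\psi_k$, then there is an $N$
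such that for all $n\in\omega$ every $e$ satisfying $\psi_0,\dots,\psi_{n-1}$
is disjoint from $\sem{N\le n}$.
\end{enumerate}
Again $N$ is a constant if there are no parameters and the premise is valid.

\begin{lem}\label{ultra}
The tripos $\PP$ validates that $\Ucal$ is an ultrafilter which contains an
atom or an atomless element. It also validates \textup{(H2)} and
\textup{(H4)}.
\end{lem}
\begin{proof}
Clearly $\Ucal$ contains $1$ and is upward closed. Taking maxima of witnesses
shows that it is closed under meets. By Lemma~\ref{rec}(1) it does not contain
$0$. If $\neg\Ucal(b)$, then $(*)$ for the condition $e=b$ gives an $N$ which
witnesses $\Ucal(\neg b)$. So $\Ucal$ is an ultrafilter.

Suppose that $N$ refutes (H2). Then $\Ucal(\neg\sem{N=n})$ for all $n$. By (H3)
there is an $M$ of sort $\omega^\omega$ with $\sem{N=n}\le\sem{M_n>k}$ for all
$n$ and $k$. For $N'=\max(N,M_N)$ and every $k$ we get
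\[ \sem{N'\le k}=\bigvee_{n\le k}\sem{N=n}\wedge\sem{M_n\le k}=0, \]
contrary to Lemma~\ref{rec}(1).

If $\Ucal$ contains no atom, apply $(*)$ to the condition ``$e$ is an atom''.
By (H2) some $\sem{N\le n}$ lies in $\Ucal$, and it is disjoint from all atoms.

Finally suppose that the premise of (H4) holds and its conclusion fails. Then
no pair $(y,M)$ satisfies all the elementary predicates
$\phi_k(x,y)\wedge\neg\sem{y=z}\le\sem{M>k}$. Let $N$ be given by
Lemma~\ref{compact} for these predicates, with parameters $(x,z)$, at the point
$(z,0)$. By (H2) choose $n$ with $\sem{N\le n}$ in $\Ucal$. By the premise
choose $y\approx z$ with $\phi_k(x,y)$ for $k<n$. Taking $M=\If(\sem{y=z},0,n)$
we find $\sem{y=z}\wedge\sem{N\le n}=0$, although both elements lie in $\Ucal$.
\end{proof}

\section{The theory of $\Delta(2)$ determines the topos}

We have now collected everything needed for

\begin{thm}\label{main}
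Let $D$ be order-extensional, let $P\subseteq D$ be countably complete, and let
$S$ be the set of invariants $\tau$ with $\Theta(D,P)\subseteq\Theta_\tau$.
Then
\[ \PP\cong\prod_{\tau\in S}\QQ_\tau\qquad\text{and}\qquad
   \Kcal(D,P)\simeq\prod_{\tau\in S}\Ccal_\tau. \]
In particular, the algebra of global truth values of $\Kcal(D,P)$ is $\Pow(S)$.
For two such pairs there is an equivalence $\Kcal(D,P)\simeq\Kcal(D',P')$
commuting with $\Delta$ if and only if $\Theta(D,P)=\Theta(D',P')$.
\end{thm}
\begin{proof}
For an invariant $\tau$ consider the sentence
\[ [\tau]\equiv\bigwedge\Theta_\tau\ \wedge\
   \exists e.\,\Ucal(e)\wedge\varepsilon_\tau(e). \]
These sentences exclude each other, since an ultrafilter cannot contain both an
atom and an atomless element.

Their disjunction is valid. To see this let $\gamma$ list all sentences about
boolean algebras, and let $Z\subseteq2^\omega$ be the set of complete theories.
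It is the intersection of the sets $Z_n$ of sequences which agree with some
complete theory in the first $n$ places. In $\PP$ take $p$ with
$\tp_\gamma(p)$. Soundness of first order logic gives $p\in_\Ucal Z_n$ for all
$n$, and so $p\in_\Ucal Z$. As $Z$ is countable we get
$\bigvee_{q\in Z}p\approx q$. Together with Lemma~\ref{ultra} this yields
$\bigvee_\tau[\tau]$.

Next we show that $\neg[\tau]$ is valid iff $\tau\notin S$. If $\tau\notin S$,
then $\Theta_\tau$ contains the negation of a valid sentence. Conversely, let
$\neg[\tau]$ be valid and let $\theta_0,\theta_1,\dots$ list $\Theta_\tau$. We
apply $(*)$ to the conditions $\theta_k\wedge\varepsilon_\tau(e)$ and obtain a
constant $N$. Since $\sem{N\le N}=1$ and $\varepsilon_\tau(e)$ implies $e\ne0$,
the negation of
$\theta_0\wedge\dots\wedge\theta_{N-1}\wedge\exists e.\,\varepsilon_\tau(e)$ is
valid. It belongs to $\Theta(D,P)$ and not to $\Theta_\tau$.

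Let $\PP_\tau$ be the $\sigma$-doctrine of predicates below $[\tau]$. Since the
fibres of $\PP$ are countably complete, we have
$\PP\cong\prod_{\tau\in S}\PP_\tau$. By Lemmas~\ref{rec} and~\ref{ultra} each
factor $\PP_\tau$ is of type $\tau$. By Lemma~\ref{typedef} and
Proposition~\ref{transfer} the predicate $T$ is countably determined in
$\PP_\tau$. By (T1) and the same proposition so is every predicate. Hence
$\PP_\tau\cong\QQ_\tau$.

The passage from triposes to toposes preserves products, because a family of
objects can be presented on a common underlying set. For the last assertion
note that $\Theta(D,P)$ determines $S$, and that an equivalence commuting with
$\Delta$ preserves the theory of $\Delta(2)$.
\end{proof}

We say that $D$ \emph{has no parallel-or} if $u\top_D\bot_D=u\bot_D\top_D=\top_D$
always implies $u\bot_D\bot_D=\top_D$. This is the case for observably
sequential algorithms.

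\begin{cor}\label{sequential}
Let $D$ be order-extensional without parallel-or. Then
$\Kcal(D,P)\simeq\Ccal_\infty$ for every countably complete $P$ with
$\top_D\notin P$. In this topos it is valid that there is no choice function on
the two-element subsets of $\Delta(2)$.
\end{cor}
\begin{proof}
As observed by Krivine (see \cite[\S7]{Str17}), $\Delta(2)$ is atomless.
Indeed, checking the cases $x=0$ and $x=1$ shows that $\lambda uv.uvv$ realizes
\[ \forall x.\,\bigl(\forall y.\,x{\wedge}y\ne0\to x{\wedge}y\ne x\to\bot\bigr)
   \to x\ne0\to\bot. \]
Since $\top_D\notin P$ the theory $\Theta(D,P)$ is consistent, so it is the
complete theory of atomless algebras. Now Theorem~\ref{main} applies.

A choice function would give a countably determined $\rho(a,a',z)$ and a
parameter $z\in\ns J$ such that for $a\ne a'$ in $\ns2$ exactly one of
$\rho(a,a',z)$ and $\rho(a',a,z)$ holds. Take disjoint nonzero
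$a,a'\notin\Ucal$ below $\sem{z=\st(z)}$. Then $(a,a',z)$ and $(a',a,z)$ have
the same standard part. For every $f:J\to2^m$ the element $f(z)$ is constant on
$a\vee a'$. As $\ns2$ is atomless, $(a,a',f(z))$ and $(a',a,f(z))$ have the
same type. So the two triples satisfy the same elementary predicates, and
$\rho$ cannot distinguish them.
\end{proof}

\section{Every theory occurs in case of Scott domains}

In this section $D$ is the bifree solution in Scott domains. The set $P$ of
\cite{Str17} contains parallel-or, which makes $\Delta(2)$ trivial, so
Theorem~\ref{main} returns the equivalence with $\Set$ found there. Smaller
sets $P$ give all the other cases of the classification.

Let us write $t\preceq s$ if $t$ lies below a term definable from $s$. The
equivalence classes of this preorder are the \emph{degrees of parallelism}. By
a \emph{theory} we mean a deductively closed, possibly inconsistent, set of
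sentences containing the axioms of boolean algebras. The surjectivity in the
next theorem is the counterpart for $D$ of Geoffroy's theorem on term models
\cite{Geo22}.

\begin{thm}\label{scott}
The map $P\mapsto\Theta(D,P)$ is an order isomorphism from the downward closed
countably complete subsets of $D$ to the theories. It induces an order
isomorphism between degrees of parallelism and theories.
\end{thm}
\begin{proof}
Let $P$ be downward closed and countably complete. Then $t\in P$ iff $T(t)$ is
valid. By Lemma~\ref{typedef} this holds iff $\Theta(D,P)$ contains certain
sentences which depend only on $t$. So the map, which is clearly monotone,
reflects inclusions.

Finite stacks are compact, so ${\uparrow}C_\theta(b)$ is Scott open. Its
characteristic function $g_\theta(b)$ is the only element of $G_\theta(b)$. A
sentence $\theta$ thus belongs to $\Theta(D,P)$ iff $g_\theta\in P$. For each
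boolean algebra $B$ we will find a downward closed countably complete $P_B$
such that $g_\theta\in P_B$ iff $B\models\theta$. Intersecting the $P_B$ over
all models $B$ of a given theory then proves surjectivity.

We work with the sets $I[B]$ of locally constant maps, on which relations are
meant to hold at every point. For $X\subseteq D[B]$ let $\Phi(X)$ be the set of
$t\in D[B]$ such that $t\Perp\pi$ for no $\pi\in\Pi[B]$ with all entries in
$X$. The operator $\Phi$ is antitone and its values are downward closed. We
find a fixed point in the manner of \cite{Pit96}. Let $X^-$ be the least fixed
point of $\Phi^2$ and $X^+=\Phi(X^-)$, so that $X^-=\Phi(X^+)\subseteq X^+$.
Let the rank of $t$ be the least $n$ with $h_nt=t$, or $\omega$ if there is
none. Suppose $t\in X^+\setminus X^-$ has least rank. Then $t\Perp\pi$ for some
$\pi$ with entries in $X^+$, and in particular the rank is not $0$. There is an
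$n$ below the rank with $t\Perp\pi|n$. For finite rank this follows from the
definition of $h_{n+1}$, and for rank $\omega$ from (E2), as $t$ and $\pi$ take
only finitely many values. The entries of $\pi|n$ lie in $X^+$ and have rank at
most $n$, so they lie in $X^-$. This contradicts $t\in\Phi(X^-)$. Hence $X=X^-$
satisfies $X=\Phi(X)$.

Take $X$ at type $D$ and all elements of $\Sigma[B]$ except the constant $\top$
at type $\Sigma$. Extend this to a logical predicate at all types, using
pointwise application. The equation $X=\Phi(X)$ says that the isomorphism
$D\cong\Sigma^{D^\omega}$ and its inverse preserve the predicate. Let $P_B$ be
the set of terms whose constant map lies in $X$. It is downward closed, and it
is countably complete by the fundamental lemma of logical predicates.

For $b\in B^m$ we have $g_\theta(b)\notin X$ iff some $\pi\in C_\theta(b)$ has
all its entries in $X$. We check by induction along (\ref{finitary}) that this
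happens iff $\theta(b)$ fails in $B$. For $s\ne s'$ it happens iff $s(b)=s'(b)$,
because $\bot_D\in X$. For $\theta\to\theta'$ it happens iff $g_\theta(b)\in X$
and $g_{\theta'}(b)\notin X$. For $\forall c.\theta$ we use that
$\pi\in C_{\forall c.\theta}(b)$ iff $\pi\in C_\theta(b,c)$ for some $c\in B$.
So $P_B$ is as required.

Finally, the sets $P_s=\{t\mid t\preceq s\}$ are downward closed, and they are
countably complete because definable operations are monotone. Given any such
$P$, let $s=\seq\sigma$ where $\sigma$ lists the $g_\theta$ with
$\theta\in\Theta(D,P)$. Then $P_s\subseteq P$ and
$\Theta(D,P)\subseteq\Theta(D,P_s)$, so $P=P_s$.
\end{proof}

In particular, Scott's $D$ with just the definable terms as proof-like ones
induces the product of \emph{all} the toposes $\Ccal_\tau$.

\section{Choice fails unless $\Delta(2)$ is trivial}

In this section we consider an \emph{arbitrary} classical realizability tripos
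in the sense of \cite{Str13}, with set of propositions $A$ and generic
predicate $\mathit{Tr}$. Pointwise reasoning is available as before. The power
object of $\Delta(I)$ is covered by $\Delta(A^I)$ via
$f\mapsto\{z\mid\mathit{Tr}(f(z))\}$ \cite{HJP80}.

For objects $S$ and $X$ let $\mathrm{SVC}(S,X)$ be the internal statement that
there is a family $(X_s,<_s)_{s\in S}$ of well ordered subsets of $X$ with
union $X$. Following Blass \cite{Bla79} we say that a boolean topos has
\emph{small violations of choice} if for some $S$ it validates
$\mathrm{SVC}(S,X)$ for all $X$. Every boolean Grothendieck topos has this
property. Indeed, if $S$ is the sum of a generating family, then every object
is a subquotient of the product of $S$ with a constant ordinal.

\begin{thm}\label{choice}
If $|I|>|A^{J\times J}|$, then it is valid that
$\mathrm{SVC}(\Delta(J),\Delta(I))$ implies
$\forall b{:}\Delta(2).\,b=0\vee b=1$. Consequently, for a classical
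realizability topos the following are equivalent.
\begin{enumerate}
\item[(1)] It validates $\forall b{:}\Delta(2).\,b=0\vee b=1$.
\item[(2)] It validates the internal axiom of choice.
\item[(3)] It has small violations of choice.
\end{enumerate}
\end{thm}
\begin{proof}
We argue internally.\footnote{The case $J=1$ is close to Krivine's theorem
\cite{Kri14} that the ground model cannot be well founded on both $b$ and
$\neg b$, and we claim no priority for that case.} Let $(X_s,<_s)_s$ cover
$\Delta(I)$ and suppose $b\ne0$ and $b\ne1$. Fix $i\in I$ and put
\[ l(z)=\If(b,z,i),\qquad r(z)=\If(b,i,z). \]
Let $L$ and $R$ be the images of $l$ and $r$. For $s,s'\in\Delta(J)$ let
$H_{s,s'}$ be the graph of the canonical comparison between the well orderings
$L\cap X_s$ and $R\cap X_{s'}$. It is a partial bijection which exhausts at
least one of the two sides. There is an $f$ of sort $A^{J\times J\times I}$
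with
\[ \mathit{Tr}(f(s,s',z))\leftrightarrow H_{s,s'}(l(z),r(z)). \]
By the pigeonhole principle, applied pointwise, there are $z$ and $z'$ with
$\sem{z=z'}=0$ and $f(-,-,z)=f(-,-,z')$. Then $l(z)\ne l(z')$ since $b\ne0$,
and $r(z)\ne r(z')$ since $b\ne1$.

Choose $s$ and $s'$ with $l(z)\in X_s$ and $r(z)\in X_{s'}$. One of these two
elements has a partner under $H_{s,s'}$. By symmetry we may assume
$H_{s,s'}(l(z),r(w))$ for some $w$. Pointwise we have
\[ f(s,s',\If(b,z,w))=f(s,s',\If(b,z',w)). \]
Hence also $H_{s,s'}(l(z'),r(w))$, which is impossible for a partial bijection.

Since every object is a subquotient of some $\Delta(J)$, it follows that (3)
implies (1). If (1) holds, a well ordering of $I$ induces a linear ordering of
$\Delta(I)$. Its induction principle is realized by a fixed point combinator
\cite{Kri14}. So all subquotients of $\Delta(I)$ can be well ordered, which
gives (2). Zermelo's theorem shows that (2) implies (3) with $S=1$.
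\end{proof}

Thus no classical realizability topos with nontrivial $\Delta(2)$ is a
Grothendieck topos, and the obstruction is visible in the internal logic.
Notice that the theorem concerns choice for all objects of the topos, including
the $\Delta(I)$. It does not exclude choice in the extensional model of
$\mathsf{ZF}$ derived from a realizability model, see \cite{Kri21}.

\section{The stable topos $\Kcal$ is 2-valued}

From now on $D$ is the bifree solution in coherence spaces, $P$ is the set of
\cite{Str17} and $\Kcal=\Kcal(D,P)$. By \cite[\S7]{Str17} the algebra
$\Delta(2)$ is atomless. So by Theorem~\ref{choice} the topos $\Kcal$ validates
that $\Delta(I)$ cannot be well ordered when $|I|>2^{2^{\aleph_0}}$.

We recall some facts from \cite[\S\S4,9]{Str17}. Order and compatibility now
refer to the stable order. There are only countably many compact stacks. A term
$t$ is given by its \emph{trace}, which may be any set of pairwise incompatible
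compact stacks. We have $t\Perp\pi$ iff some member $p_t(\pi)$ of the trace lies
below $\pi$, and this member is then unique. The set $P^\omega$ is downward
closed and closed under bounded suprema, and $t\in P$ iff the trace of $t$ is
disjoint from $P^\omega$.

In \cite[\S9]{Str17} the propositions generated by countably many realizers are
shown to be decided. Since traces are drawn from a countable set, the argument
given there can be adapted to all propositions.

\begin{thm}\label{twoval}
The topos $\Kcal$ is 2-valued. Every global element of its natural numbers
object $N_\Kcal$ is a numeral, and every morphism $N_\Kcal\to N_\Kcal$ is
induced by a map $\omega\to\omega$.
\end{thm}
\begin{proof}
Let $A=A^{\Perp\Perp}$ be the set of realizers of a proposition. If some
$\pi\in P^\omega$ lies in $A^{\Perp}$, then $\lambda(t.\rho).t(\pi)$ belongs to
$P$ and realizes the negation. So assume $A^{\Perp}\cap P^\omega=\emptyset$.

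Choose $t_0,t_1,\ldots\in A$ such that every compact stack occurring in the
trace of a member of $A$ occurs in the trace of some $t_n$. For
$\pi\in A^{\Perp}$ the stack
$\bigsqcup_np_{t_n}(\pi)=\bigsqcup_{t\in A}p_t(\pi)$ is again in $A^{\Perp}$,
hence not in $P^\omega$. So there is a least $n(\pi)$ with
$p_{t_{n(\pi)}}(\pi)\notin P^\omega$. Put
$q(\pi)=\bigsqcup_{k\le n(\pi)}p_{t_k}(\pi)$. If $q(\pi)$ and $q(\pi')$ are
compatible, then $p_{t_k}(\pi)=p_{t_k}(\pi')$ for $k\le\min(n(\pi),n(\pi'))$,
and therefore $n(\pi)=n(\pi')$ and $q(\pi)=q(\pi')$. So the stacks $q(\pi)$ form
a trace. The corresponding term lies in $P$ and in $A^{\Perp\Perp}=A$.

By \cite[\S6]{Str17} a universal statement over $N_\Kcal$ is valid if all its
numerical instances are. So a global element of $N_\Kcal$ cannot validly differ
from every numeral, and by 2-valuedness it equals one. The same rule shows that
a morphism $N_\Kcal\to N_\Kcal$ is induced by its action on numerals.
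\end{proof}

\subsection*{$\Kcal$ is not the sequential topos}

The toposes $\Kcal$ and $\Ccal_\infty$ are both 2-valued and have the same
theory of $\Delta(2)$. Nevertheless Theorem~\ref{main} does not hold without
(E1), because of

\begin{prop}\label{stable}
The tripos of $\Kcal$ is not isomorphic to $\QQ_\infty$.
\end{prop}
\begin{proof}
Let $I$ be the tree $2^{<\omega}$ with root $o$. For a predicate $\phi$ on $I$
and an infinite $A\subseteq I\setminus\{o\}$ consider the sentence
\[ W_\phi(A)\equiv\forall x{:}A\cup\{o\}.\
   \Bigl(\bigwedge_{s\in A}\sem{x=s}=0\Bigr)\to\phi(x). \]

First we show that for every $\phi$ in $\QQ_\infty$ there are a chain $A$ and
an antichain $A'$ with $W_\phi(A)\leftrightarrow W_\phi(A')$. Let
$f:I\to2^\omega$ collect the maps in a code of $\phi$. On every branch $\beta$
choose an infinite set $A_\beta$ of nodes other than $o$ along which $f$
converges, say to $z_\beta$. The uncountable set of pairs $(\beta,z_\beta)$ has
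a point which is not isolated. So there are $\beta$ and branches $\beta_n$
leaving $\beta$ at strictly increasing levels with $z_{\beta_n}\to z_\beta$.
Picking a sufficiently high node from each $A_{\beta_n}$ gives an antichain
$A'$ along which $f$ converges to $z_\beta$. Put $A=A_\beta$ and let
$j:A\cup\{o\}\to A'\cup\{o\}$ be a bijection fixing $o$. For each $k$ the maps
$f_k$ and $f_k\circ j$ differ only at finitely many elements of $A$. So if $x$
satisfies the premise of $W_\phi(A)$, then $f_k(x)=f_k(j(x))$ for all $k$ and
$\st(x)=\st(j(x))=o$. Hence $\phi(x)\leftrightarrow\phi(j(x))$, as required.

Now we exhibit a predicate $\phi$ for $\Kcal$ such that $W_\phi(A)$ is valid
for all chains and for no antichain. List $I$ as $s_0,s_1,\dots$. Let
$p_n\in P^\omega$ have the entry $\bar0$ at place $n$, the entry $\bar1$ at
those places $m<n$ for which $s_m$ and $s_n$ are incomparable, and $\bot_D$
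elsewhere. Let $d_n$ be the term with trace $\{p_n\}$ and put
$\pi_{s_n}=d_n.\bot^\omega$. These stacks are distinct atoms outside
$P^\omega$. Since $\bar0$ and $\bar1$ are incompatible, $\pi_s$ and $\pi_{s'}$
for $s\ne s'$ are compatible iff $s$ and $s'$ are incomparable. We put
$\phi_s=\{\pi_s\}$.

If $A$ is a chain, then $\{\pi_s\mid s\in A\cup\{o\}\}$ is the trace of an
element of $P$, and so $W_\phi(A)$ is valid. Let $A=\{a_0,a_1,\dots\}$ be an
antichain and suppose that $t\in P$ realizes $W_\phi(A)$. Consider the stable
map $g(\sigma,\pi)=t(\seq\sigma.\pi)$. The formula $\sem{x=a_n}=0$ is always
realized by $\top_D$, and for $x\ne a_n$ also by the identity $\mathsf i$. So
$g(\mathsf i^\omega,\pi_o)=\top$. By continuity $g(\sigma,\pi_o)=\top$ for some
$\sigma$ consisting of $m$ entries $\mathsf i$ followed by entries $\bot_D$. Let
$\sigma'$ consist of $m$ entries $\mathsf i$ followed by entries $\top_D$. Then
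$g(\sigma',\pi_{a_m})=g(\sigma',\pi_{a_{m+1}})=\top$, so
$g(\sigma',\bot^\omega)=\top$ by stability. Applying stability to
$(\sigma',\bot^\omega)$ and $(\sigma,\pi_o)$ gives $g(\sigma,\bot^\omega)=\top$.
This is impossible, since $t\in P$ and $\seq\sigma.\bot^\omega\in P^\omega$.
\end{proof}

\section{Summary}

For order-extensional $D$ and countably complete $P$ we have identified the
classical realizability topos with a product of toposes of countably determined
sets. All that it retains of the programming language is the first order theory
of $\Delta(2)$, which in Scott's model is the same thing as a degree of
parallelism. Full parallelism gives $\Set$, and sequential algorithms give
$\Ccal_\infty$. A nontrivial $\Delta(2)$ rules out small violations of choice
in every classical realizability topos. The stable topos $\Kcal$ is 2-valued,
has standard natural numbers and refutes choice.

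Two cases remain outside the classification. By Proposition~\ref{stable} the
stable model carries structure which the theory of $\Delta(2)$ does not detect,
and we have no description of $\Kcal$ comparable to that of $\Ccal_\infty$. Nor
do we know a classification when only computable terms are proof-like, since
countable completeness is then lost.

\end{document}
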